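\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,parskip,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{\mathbb{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp decay of the fundamental gap in $\mathbb H^n$]
{The sharp rate of vanishing of the fundamental gap of convex domains in $\mathbb H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet fundamental gap of every convex domain of diameter $D$ in $\Ho^n$, $n\ge2$, is at least $c_n\sinh^{-2}(D/2)\exp\bigl(-\pi\sqrt{\lambda_1}\,(\cosh(D/2)-1)\bigr)$. The coefficient of $\sqrt{\lambda_1}$ is optimal for every $n$ and $D$, and the next term in the logarithm of the smallest possible gap has order exactly $\lambda_1^{1/6}$.
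\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded convex domain of diameter $D$ in the hyperbolic space $\Ho^n$ of curvature $-1$, $n\geq2$, and let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$ on $\Omega$ with Dirichlet boundary conditions. We ask how small the \emph{fundamental gap} $\lambda_2-\lambda_1$ can be.

In $\R^n$ the answer is the theorem of Andrews and Clutterbuck \cite{AC}: convex domains satisfy $\lambda_2-\lambda_1\ge3\pi^2/D^2$, and this is sharp. The inequality also holds in the sphere \cite{SWW,HW,DSW}.

It fails in $\Ho^n$. Bourni, Clutterbuck, Nguyen, Stancu, Wei and Wheeler \cite{BCNSWW} proved that convex domains of any given diameter can have an arbitrarily small gap. Khan and Nguyen \cite{KN} extended this to negatively pinched manifolds and, for small diameters, to manifolds with a single plane of negative curvature. Both proofs show that the first eigenfunction of certain thin domains is exponentially small in a neck. They do not identify the rate, nor do they exclude that other convex domains have much smaller gaps.

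Our main result is a lower bound for all convex domains, followed by a proof that its exponent is attained. Throughout the paper,
\[
\delta=\sqrt{\lambda_1}\,\bigl(\cosh(D/2)-1\bigr).
\]

\begin{theorem}\label{thm:main}
For each $n\ge2$ there is a constant $c_n>0$ such that every bounded convex domain in $\Ho^n$ satisfies
\[
\lambda_2-\lambda_1\ \ge\ \frac{c_n(1+\delta)}{\sinh^2(D/2)}\,e^{-\pi\delta}.
\]
\end{theorem}

If $D/2$ is replaced by the circumradius, one can take $c_n=1/80$ in all dimensions (Theorem \ref{thm:radius}). Let $\Gamma_n(D,\lambda)$ be the infimum of the gap over convex domains in $\Ho^n$ with diameter $D$ and first eigenvalue $\lambda$. The main theorem of \cite{BCNSWW} says that $\inf_\lambda\Gamma_n(D,\lambda)=0$. We sharpen it as follows.

\begin{theorem}\label{thm:sharp}
For all $n\ge2$ and $D>0$ there are constants $b,B>0$ such that, for $\lambda\ge B$,
\[
b\,\lambda^{1/6}\ \le\ \log\Gamma_n(D,\lambda)+\pi\bigl(\cosh(D/2)-1\bigr)\sqrt\lambda\ \le\ B\,\lambda^{1/6}.
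\]
\end{theorem}

We do not determine the coefficient of $\lambda^{1/6}$ or the best value of $c_n$. The upper bound is proved in a form that is uniform in $D$ (Theorem \ref{thm:example}). Together with Theorem \ref{thm:main}, it shows that for fixed large $\lambda$ the smallest gap decays doubly exponentially in $D$. For small $D$, it locates the scale at which the Euclidean behavior is lost.

\begin{cor}\label{cor:small}
Among convex domains in $\Ho^n$ with $D\le1$, the following hold.
\begin{enumerate}
\item If $\lambda_1D^4\to0$, then $\liminf D^2(\lambda_2-\lambda_1)\ge3\pi^2$.
\item If $\lambda_1D^4$ stays bounded, then $D^2(\lambda_2-\lambda_1)$ stays away from zero.
\item If $\lambda D^4\to\infty$, then $D^2\,\Gamma_n(D,\lambda)\to0$.
\end{enumerate}
\end{cor}

There is also a purely geometric version. Let $J_n^2$ be the first Dirichlet eigenvalue of the unit ball in $\R^{n-1}$, so that $J_2=\pi/2$.

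\begin{cor}\label{cor:inradius}
Fix $n$ and $D$. As $r\to0$, the infimum of the gap over convex domains in $\Ho^n$ with diameter $D$ and inradius $r$ equals
\[
\exp\Bigl(-\frac{\pi J_n(\cosh(D/2)-1)+o(1)}{r}\Bigr).
\]
\end{cor}

As far as we know, earlier lower bounds in $\Ho^n$ all need more than convexity. For horoconvex domains, Khan and Tuerkoen \cite{KT} gave a bound in terms of $n$ and $D$. The sharp order $D^{-3}$ for large $D$ was then found by Dai, Ennis, Nguyen and Wei \cite{DENW} and by Park \cite{Park}, matching the upper bound of Nguyen, Stancu and Wei \cite{NSW}. The estimates of \cite{OSW,RRWW} apply in general manifolds, but assume an interior rolling ball condition. In spirit, Theorem \ref{thm:main} is closest to the tunneling bounds of Kirsch and Simon \cite{KS} for one-dimensional Schr\"odinger operators.

Our proof borrows from several sources. The maximum principle in Section \ref{sec:ratio} is a variant of Korevaar's concavity maximum principle \cite{Kor}, and is modeled on the Brunn--Minkowski inequality for the first eigenvalue \cite{BL,Col}. Passing from pointwise to integral bounds by perturbing the potential is the duality of Donsker and Varadhan \cite{DV}. The cutoff argument in Section \ref{sec:gap} is the standard IMS localization, compare \cite{Lieb}. For $n=2$, the domains of Section \ref{sec:domains} are those of \cite{BCNSWW}, which go back to Shih \cite{Shih}.

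Section \ref{sec:klein} sets up the Klein model and Section \ref{sec:sketch} outlines the argument. The key estimate is in Section \ref{sec:ratio}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:gap}. Sections \ref{sec:domains} and \ref{sec:second} prove the two halves of Theorem \ref{thm:sharp}. The corollaries are in Section \ref{sec:cor}. The letters $b$ and $B$ denote small and large positive constants. They may change from line to line and depend only on $n$ unless we say otherwise.

\section{The Klein model}\label{sec:klein}

The Klein chart centered at $o\in\Ho^n$ identifies $\Ho^n$ with the unit ball of $\R^n$, and convex sets with Euclidean convex sets. Put
\[
\rho(x)=\cosh\dist(o,x)=(1-|x|^2)^{-1/2},\qquad A(x)=I-x\otimes x .
\]
The inverse metric is $\rho^{-2}A$, the volume form is $\rho^{n+1}dx$, and
\begin{equation}\label{eq:dist}
\cosh\dist(x,y)=\rho(x)\rho(y)(1-x\cdot y).
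\end{equation}
The ball $B(o,R)$ is $\{|x|<T\}$, where we always write $T=\tanh R$ and $C=\cosh R$. For a symmetric matrix $M$ we write $M[p]=Mp\cdot p$. Gradients are hyperbolic in integrals against $d\mathrm{vol}$ and Euclidean elsewhere.

\subsection{The Laplace operator}
Define
\[
\cD=\operatorname{div}(A\nabla)=A:\nabla^2-(n+1)\,x\cdot\nabla,\qquad
\gamma=\tfrac{n^2-1}{4},\qquad \Lambda=\lambda-\tfrac{(n-1)^2}{4}.
\]
By McKean's inequality \cite{McK}, every bounded domain has $\lambda_1\ge(n-1)^2/4\ge1/4$.

\begin{lemma}\label{lem:conj}
Let $\tilde f=\rho^{(n-1)/2}f$. Then $\rho^{(n+3)/2}(\Delta+\lambda)f=(\cD-\gamma+\Lambda\rho^2)\tilde f$. For $f\in H^1_0$ of a bounded domain, $\int f^2\rho^{-2}\dvol=\int\tilde f^2dx$ and
\[
\int(|\nabla f|^2-\lambda f^2)\dvol=Q(\tilde f):=\int\bigl(A[\nabla\tilde f]+(\gamma-\Lambda\rho^2)\tilde f^2\bigr)dx .
\]
\end{lemma}

\begin{proof}
We have $\rho^2\Delta=A:\nabla^2-2x\cdot\nabla$, $A\nabla\log\rho=x$, and $\Delta\rho^a=a(a+n-1)\rho^a-a(a-1)\rho^{a-2}$. Apply the product rule to $f=\rho^a\tilde f$ with $a=-(n-1)/2$, then integrate by parts.
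\end{proof}

\subsection{The choice of center}
Part (1) of the next lemma is a weak form of Jung's theorem.

\begin{lemma}\label{lem:center}
Let $\Omega$ be a convex domain of diameter $D$.
\begin{enumerate}
\item There is a ball $B(o,R)\supset\Omega$ with $o\in\overline\Omega$ and $\cosh^2R\le\cosh D$.
\item Let $X_1,X_2\subset\overline\Omega$ be nonempty compact sets of Euclidean diameter at most $\ell\le b$ in the chart centered at $o$. Then there is $o'\in\overline\Omega$ with $\dist(o,o')\le1$ such that $\cosh\dist(o',\cdot)<(1+B\ell^2)\cosh(D/2)$ on $X_1\cup X_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a compact set $X\subset\overline\Omega$, let $F(p)=\max_{x\in X}\cosh\dist(p,x)$. Suppose that $p$ is a local minimum of $F$ on $\overline\Omega$, and use the chart centered at $p$. The convex hull of the farthest points of $X$ contains the origin, since otherwise moving $p$ toward the nearest point of this hull would decrease $F$. So the farthest points carry a probability measure $\tau$ with mean zero, and \eqref{eq:dist} gives
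\begin{equation}\label{eq:jung}
F(p)^2=\iint\cosh\dist(x,y)\,d\tau(x)\,d\tau(y).
\end{equation}
Taking $X=\overline\Omega$ proves (1).

For (2), take $X=X_1\cup X_2$ and let $o'$ minimize $F$ on $\overline\Omega\cap\overline{B(o,1)}$. If $\dist(o,o')=1$, moving toward $o$ does not decrease $F$, so some farthest point $x$ has $\angle\,o\,o'x\ge\pi/2$. The law of cosines gives $F(o')\cosh1\le\cosh R\le\sqrt2\cosh(D/2)$, hence $F(o')<\cosh(D/2)$.

Otherwise \eqref{eq:jung} holds at $o'$. The change of chart from $o$ to $o'$ is a projective map of the closed unit ball, and its Lipschitz constant is bounded because $\dist(o,o')\le1$. By \eqref{eq:dist}, two farthest points in the same $X_i$ satisfy
\[
\cosh\dist(x,y)=1+\tfrac12F(o')^2|x-y|^2\le1+B\ell^2F(o')^2 .
\]
The remaining pairs have $\tau\otimes\tau$-measure at most $1/2$. Therefore $F(o')^2\le\frac12(1+\cosh D)+B\ell^2F(o')^2$, which gives (2).
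\end{proof}

\section{Sketch of the proof of Theorem \ref{thm:main}}\label{sec:sketch}

\subsection*{The exponent}
The following heuristic explains the statement and is not used in the proofs. A thin domain of width $w(s)$ along a geodesic behaves like a Schr\"odinger operator with potential proportional to $w^{-2}$, and convexity means $w''\le w$. The highest barrier between two wells of energy $\lambda$ at $s=\pm D/2$ comes from $w$ proportional to $\cosh s$. Its tunneling action is
\begin{equation}\label{eq:action}
\int_{-L}^{L}\sqrt{\lambda\Bigl(\frac{\cosh^2L}{\cosh^2s}-1\Bigr)}\,ds=\pi\sqrt\lambda\,(\cosh L-1),\qquad L=D/2 .
\end{equation}
The identity \eqref{eq:action} itself follows from the substitution $t=\sinh s$.

\subsection*{Two supersolutions}
We apply a resolvent to the positive and negative parts of a second eigenfunction. If the gap is small, this yields two positive supersolutions whose ratio is very large on most of one nodal domain and very small on most of the other.

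\subsection*{An upper bound for the ratio}
We bound this change of ratio by a two-point maximum principle, in which the usual midpoint is replaced by an average over the whole segment with respect to the arcsine law. The argument works because $A$ is a concave matrix function and the drift in $\cD$ is linear. It gives the exponent \eqref{eq:action} with the circumradius in place of $D/2$.

\subsection*{From the circumradius to the diameter}
We cut both nodal domains down to small pieces and recenter the chart with Lemma \ref{lem:center}. This changes the exponent by a bounded amount.

\section{The ratio of two supersolutions}\label{sec:ratio}

\begin{prop}\label{prop:key}
Let $G\subset B(o,R)$ be a convex domain, $\lambda\ge(n-1)^2/4$, and $\kappa,q\ge0$. Let $g_1,g_2\in C^2(G)$ be positive, with $\log(g_1/g_2)$ bounded, and let $v_1,v_2\in H^1_0(G)$ be nonzero. Assume that
\begin{equation}\label{eq:hyp}
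-\Delta g_i\ge(\lambda-\kappa\rho^{-2})g_i,\qquad
\int(|\nabla v_i|^2-\lambda v_i^2)\dvol\le q\int v_i^2\rho^{-2}\dvol .
\end{equation}
Let $\nu_i$ be the probability measure proportional to $v_i^2\rho^{-2}d\mathrm{vol}$. Then
\[
\int\log\frac{g_1}{g_2}\,d(\nu_1-\nu_2)\le2S,
\]
where $S\geq0$ is given by
\begin{equation}\label{eq:S}
\frac{S^2}{\pi^2}=\lambda(C-1)^2+\frac{C-1}{4}+\Bigl(1-\frac1C\Bigr)(\kappa+q)-\frac{\Lambda(C-1)}4\int(C-\rho)\,d(\nu_1+\nu_2).
\end{equation}
\end{prop}

The last term in \eqref{eq:S} is nonpositive and is needed only in Section \ref{sec:second}.

\subsection{Averages along a segment}
For $\omega\in[0,\pi]$ let $\alpha=\sin^2(\omega/2)$ and $\beta=\cos^2(\omega/2)$, and let $\av{\cdot}$ denote the mean over $\omega\in[0,\pi]$. Thus $\av\alpha=\av\beta=1/2$, and $\av{(\alpha s+\beta t)^{-1}}=(st)^{-1/2}$ for $s,t>0$.

Given $x,y\in B(o,R)$, put $z=\alpha x+\beta y$ and $l=|y-x|$. Choose orthonormal coordinates so that $y-x=le_1$ and both points lie on the line $\{se_1+ae_2:s\in\R\}$. Let $k=\sqrt{1-a^2}$. On this line write $s=k\sin\varphi$ with $|\varphi|<\pi/2$, and set $r=\cos\varphi$, so that $kr=1/\rho$. Subscripts $x,y,z$ denote values at these points. A direct computation shows that on the line
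\begin{equation}\label{eq:frame}
A=\sum_{j=1}^n\xi_j\otimes\xi_j,\qquad \xi_1=re_1,\quad \xi_2=ke_2-\frac{as}{k}e_1,\quad \xi_j=e_j\ \ (j\ge3).
\end{equation}
In particular $A[p]\ge r^2p_1^2$, and $\xi_2,\dots,\xi_n$ are affine along the line.

\begin{lemma}\label{lem:averages}
For $x,y\in B(o,R)$ and any function $\Psi$ that is $C^1$ near the segment $[x,y]$,
\begin{gather}
\tfrac12(\rho_x^2+\rho_y^2)-\av{\rho_z^2}+\tfrac C4(2C-\rho_x-\rho_y)\le C(C-1),\label{eq:pot}\\
(\Psi(x)-\Psi(y))^2\le\pi^2(1-1/C)\,\av{A(z)[\nabla\Psi(z)]}.\label{eq:flux}
\end{gather}
\end{lemma}

\begin{proof}
On the line, $\rho^2=\frac1{2k}\bigl(\frac1{k-s}+\frac1{k+s}\bigr)$. Averaging and using the inequality of arithmetic and geometric means, we get $\av{\rho_z^2}\ge k^{-1}\sqrt{\rho_x\rho_y}\ge\sqrt{\rho_x\rho_y}$. With $\sqrt{\rho_x\rho_y}$ in place of $\av{\rho_z^2}$, the left side of \eqref{eq:pot} is convex in each of $\rho_x,\rho_y\in[1,C]$. It therefore suffices to check the corners. At $(C,C)$ there is equality, and at $(1,1)$ the value is $C(C-1)/2$. At $(1,C)$ the inequality reduces to $\frac C4+\frac1{1+\sqrt C}\ge\frac12$, which holds for $C\ge1$.

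Next, $dz/d\omega=-l\sqrt{\alpha\beta}\,e_1$, so the Cauchy--Schwarz inequality gives
\[
(\Psi(x)-\Psi(y))^2\le\pi^2\av{\alpha\beta l^2r_z^{-2}}\,\av{r_z^2(\partial_1\Psi)^2}.
\]
We have $r_z^2\ge1-|z|^2\ge1-T^2+\alpha\beta l^2$ and $\alpha\beta l^2\le T^2\sin^2\omega$. Hence
\[
\av{\alpha\beta l^2r_z^{-2}}\le\Bigl\langle\frac{T^2\sin^2\omega}{1-T^2\cos^2\omega}\Bigr\rangle=1-\sqrt{1-T^2}=1-\frac1C.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fourier}
Let $f=\sum_{j\ge0}f_j\cos j\omega\in L^2(0,\pi)$. For all real $c,c'$ and all $s,t\ge0$,
\[
s^2\av{\alpha(f-c)^2}+t^2\av{\beta(f-c')^2}\ge\tfrac14\,st\,f_1^2 .
\]
\end{lemma}

\begin{proof}
The functions $\sin(j+\frac12)\omega$, $j\ge0$, are orthogonal on $[0,\pi]$ with mean square $1/2$, and so are the functions $\cos(j+\frac12)\omega$. For $j\ge1$, the $j$-th coefficient of $(f-c)\sin\frac\omega2$ in the first system is $\frac12(f_j-f_{j+1})$. That of $(f-c')\cos\frac\omega2$ in the second is $\frac12(f_j+f_{j+1})$. So the left side is at least
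\[
\frac18\sum_{j\ge1}\bigl(s^2(f_j-f_{j+1})^2+t^2(f_j+f_{j+1})^2\bigr)\ge\frac{st}4\sum_{j\ge1}(f_j^2-f_{j+1}^2)=\frac{st}{4}f_1^2.\qedhere
\]
\end{proof}

\subsection{A two-point maximum principle}
Let $\cN w=\cD w+A[\nabla w]$, so that $\cN(\log U)=\cD U/U$.

\begin{lemma}\label{lem:twopoint}
Let $x,y\in B(o,R)$, and let $w_1$, $w_2$ and $\Phi$ be $C^2$ near $x$, $y$ and $[x,y]$, respectively. If
\[
Z(x,y)=\tfrac12\bigl(w_1(x)+w_2(y)\bigr)-\av{\Phi(z)}
\]
has a local maximum at $(x,y)$, then
\[
\tfrac12\bigl(\cN w_1(x)+\cN w_2(y)\bigr)\le\av{\cN\Phi(z)}+\tfrac14(C^2-1).
\]
\end{lemma}

\begin{proof}
If $x=y$, then $\nabla w_1=\nabla w_2=\nabla\Phi$ and $\nabla^2w_1+\nabla^2w_2\le2\nabla^2\Phi$ at this point, and we are done. Assume $l>0$. Put $p=\nabla\Phi(z)$ and $f=p_1=\sum f_j\cos j\omega$. The first derivatives of $Z$ vanish, so
\begin{equation}\label{eq:first}
P:=\nabla w_1(x)=2\av{\alpha p},\qquad P':=\nabla w_2(y)=2\av{\beta p}.
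\end{equation}

\emph{The linear terms.} Differentiate $Z$ twice in each of the directions $(\xi_j(x),\xi_j(y))$ from \eqref{eq:frame}. The point $z$ moves with velocity $\xi_j(z)$ if $j\ge2$, and with velocity $(\alpha r_x+\beta r_y)e_1$ if $j=1$. Moreover
\[
r_z^2-(\alpha r_x+\beta r_y)^2=\alpha\beta N,\qquad N:=l^2/k^2+(r_x-r_y)^2 .
\]
Summing over $j$ gives
\[
\tfrac12\bigl(A(x):\nabla^2w_1+A(y):\nabla^2w_2\bigr)\le\av{A(z):\nabla^2\Phi}-N\av{\alpha\beta\,\partial_1^2\Phi}.
\]
Since $df/d\omega=-\frac l2\sin\omega\,\partial_1^2\Phi$ and $\alpha\beta=\frac14\sin^2\omega$, integration by parts yields $\av{\alpha\beta\,\partial_1^2\Phi}=f_1/(4l)$. By \eqref{eq:first}, $\frac12(x\cdot P+y\cdot P')=\av{z\cdot p}$. Therefore
\begin{equation}\label{eq:linear}
\tfrac12\bigl(\cD w_1(x)+\cD w_2(y)\bigr)\le\av{\cD\Phi(z)}-\frac{Nf_1}{4l}.
\end{equation}

\emph{The quadratic terms.} We have $A(z)=\alpha A(x)+\beta A(y)+\alpha\beta l^2e_1\otimes e_1$. Using \eqref{eq:first}, then \eqref{eq:frame} and Lemma \ref{lem:fourier}, we obtain
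\begin{align}
\av{A(z)[p]}-\tfrac12\bigl(A(x)[P]+A(y)[P']\bigr)
&\ge\av{\alpha A(x)[p-P]}+\av{\beta A(y)[p-P']}\notag\\
&\ge\tfrac14r_xr_yf_1^2 .\label{eq:quadratic}
\end{align}

\emph{The error.} By \eqref{eq:linear} and \eqref{eq:quadratic}, it remains to bound
\[
-\frac{Nf_1}{4l}-\frac{r_xr_yf_1^2}{4}\le\frac{N^2}{16\,l^2r_xr_y}.
\]
Let $\varphi_\pm=\frac12|\varphi_y\pm\varphi_x|$. Then $N=4\sin^2\varphi_-$ and $l=2k\cos\varphi_+\sin\varphi_-$, so the right side equals $\frac14\rho_x\rho_y\sin^2\varphi_-/\cos^2\varphi_+$. The angle $\varphi_*=\varphi_++\varphi_-$ is the larger of $|\varphi_x|$ and $|\varphi_y|$. It satisfies $\sin\varphi_*\le T$, because $s^2\le T^2-a^2\le T^2k^2$ at $x$ and $y$. Thus $\sin\varphi_-=\sin(\varphi_*-\varphi_+)\le T\cos\varphi_+$, and the error is at most $\frac14C^2T^2=\frac14(C^2-1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Put $\Phi=\frac12\log(\tilde g_1\tilde g_2)$ and $\Psi=\frac12\log(g_1/g_2)$. By Lemma \ref{lem:conj}, $\cN(\log\tilde g_i)\le\gamma-\Lambda\rho^2+\kappa$. Averaging these two inequalities gives
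\begin{equation}\label{eq:Phi}
\cN\Phi+A[\nabla\Psi]\le\gamma-\Lambda\rho^2+\kappa .
\end{equation}
Normalize $v_i$ so that $d\nu_i=\tilde v_i^2dx$. Then $Q(\tilde v_i)\le q$. Since $\Psi$ is bounded, an approximation argument lets us assume that $v_1$ and $v_2$ are supported in a smooth connected domain $G'\Subset G$.

Let $t>0$ and $W=\frac12\Lambda C(C-\rho)$. Let $U_1,U_2>0$ be the first Dirichlet eigenfunctions on $G'$ of
\[
-\cD+\gamma-\Lambda\rho^2-W-t\Psi\qquad\text{and}\qquad-\cD+\gamma-\Lambda\rho^2-W+t\Psi ,
\]
with eigenvalues $E_1$ and $E_2$. Using $\tilde v_1$ and $\tilde v_2$ as test functions, we find
\begin{equation}\label{eq:test}
E_1+E_2\le2q-\int W\,d(\nu_1+\nu_2)-t\int\Psi\,d(\nu_1-\nu_2).
\end{equation}

Take $w_i=\log U_i$ in Lemma \ref{lem:twopoint}. The convex hull of $\overline{G'}$ is a compact subset of $G$, and $w_i\to-\infty$ at $\partial G'$. Hence $Z$ attains its maximum at some $(x,y)\in G'\times G'$. We insert the equations for $U_i$ and \eqref{eq:Phi} into the conclusion of the lemma:
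\begin{multline*}
-\frac{E_1+E_2}{2}\le\Lambda\Bigl(\frac{\rho_x^2+\rho_y^2}2-\av{\rho_z^2}\Bigr)+\frac{W(x)+W(y)}2+\kappa+\frac{C^2-1}{4}\\
+\frac t2\bigl(\Psi(x)-\Psi(y)\bigr)-\av{A[\nabla\Psi]}.
\end{multline*}
By \eqref{eq:pot}, the first two terms on the right add up to at most $\Lambda C(C-1)$. By \eqref{eq:flux}, the last line is at most $\pi^2t^2(1-1/C)/16$. Combining this with \eqref{eq:test}, we get
\[
\int\Psi\,d(\nu_1-\nu_2)\le\frac{2M}{t}+\frac{\pi^2t}{8}\Bigl(1-\frac1C\Bigr),
\]
where
\[
M=\Lambda C(C-1)+\frac{C^2-1}4+\kappa+q-\frac12\int W\,d(\nu_1+\nu_2)>0 .
\]
The best $t$ gives the bound $\pi\sqrt{M(1-1/C)}$. Finally, $(C^2-1)(1-1/C)\le(C-1)^2+(C-1)$ and $\Lambda+\frac14\le\lambda$, so $\pi^2M(1-1/C)\le S^2$. \qed

\section{Estimating the gap}\label{sec:gap}

Let $\Omega\subset B(o,R)$ be a convex domain. Let $u$ be a second eigenfunction, with positive part $u_+$ and negative part $u_-$. Put
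\[
dm=\rho^{-2}d\mathrm{vol},\qquad\sigma=C^2(\lambda_2-\lambda_1).
\]

\subsection{The supersolutions}

\begin{lemma}\label{lem:resolvent}
Let $\kappa>\sigma$ and $\eta=\sigma/(\kappa-\sigma)$. There is a positive function $h$ on $\Omega$ such that the functions $g_\pm=u_\pm+h$ are $C^2$ and
\[
-\Delta g_\pm\ge(\lambda_1-\kappa\rho^{-2})g_\pm,\qquad\int hu_\pm\,dm\le\eta\int u_\pm^2\,dm .
\]
\end{lemma}

\begin{proof}
The Dirichlet operator $K=\rho^2(-\Delta-\lambda_2)$ is self-adjoint on $L^2(\Omega,dm)$, and $K\ge-\sigma$. Set $g_\pm=\kappa(K+\kappa)^{-1}u_\pm$. These functions are $C^2$ because $u_\pm$ is locally Lipschitz. They are positive by the maximum principle, which applies since $K+\kappa>0$. The differential inequality follows from $(K+\kappa)g_\pm\ge0$.

Since $Ku=0$, we have $g_+-g_-=u$. Thus $h:=g_+-u_+=g_--u_-=\min(g_+,g_-)$ is positive. The last claim follows from $\int g_\pm u_\pm\,dm\le\frac{\kappa}{\kappa-\sigma}\int u_\pm^2\,dm$.
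\end{proof}

We apply Proposition \ref{prop:key} with $\lambda=\lambda_1$ to $g_1=g_++\ve g_-$ and $g_2=g_-+\ve g_+$, whose ratio is bounded above and below. Suppose that $\nu_1$ is carried by $\{u>0\}$ and $\nu_2$ by $\{u<0\}$. On the first set $g_2/g_1\le h/|u|+\ve$, and on the second $g_1/g_2\le h/|u|+\ve$. Jensen's inequality and the limit $\ve\to0$ give
\begin{equation}\label{eq:jensen}
\max_{i=1,2}\int\frac h{|u|}\,d\nu_i\ \ge\ e^{-S}.
\end{equation}

\subsection{The bound in terms of the circumradius}

\begin{theorem}\label{thm:radius}
Let $\Omega\subset\Ho^n$ be a convex domain contained in a ball of radius $R$, and let $\delta_R=\sqrt{\lambda_1}(\cosh R-1)$. Then
\[
\lambda_2-\lambda_1\ge\frac{1+\delta_R}{80\sinh^2R}\,e^{-\pi\delta_R}.
\]
\end{theorem}

\begin{proof}
Let $\kappa=(1+\delta_R)/(8(1-1/C))$. We claim that $\sigma\ge\frac12\kappa e^{-\pi(\delta_R+1/2)}$. To prove this we may assume $\sigma<\kappa$. The functions $v_1=u_+$ and $v_2=u_-$ then satisfy \eqref{eq:hyp} on $G=\Omega$ with $q=\kappa$. Since $\lambda_1\ge1/4$, we have $C-1\le2\delta_R$, so
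\[
S^2/\pi^2\le\delta_R^2+\tfrac12\delta_R+\tfrac14(1+\delta_R)\le(\delta_R+\tfrac12)^2 .
\]
By \eqref{eq:jensen}, $\eta\ge e^{-S}$, and hence $\sigma=\kappa\eta/(1+\eta)\ge\frac12\kappa e^{-S}$. This proves the claim. Now divide by $C^2$, and use $C(C-1)\le\sinh^2R$ and $16e^{\pi/2}<80$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:local}
Let $C_D=\cosh(D/2)$ and take $B(o,R)$ from Lemma \ref{lem:center}(1). Then $C\ge C_D$ and $C^2-1\le2(C_D^2-1)$, so $\delta\le\delta_R\le2\delta$. If $\delta$ is bounded by a constant depending on $n$, the result follows from Theorem \ref{thm:radius}. We may therefore assume that $\delta$ is large. Put
\[
\kappa=\sqrt{\lambda_1}\,C_D\ge\delta,\qquad\ell=\kappa^{-1/2}.
\]
Since $\kappa/C^2\ge\sqrt{\lambda_1}/(2C_D)\ge b(1+\delta)/\sinh^2(D/2)$, it suffices to prove that $\sigma\ge b\kappa e^{-\pi\delta}$. Again we may assume $\sigma<\kappa$.

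\emph{Cutting off.} For $j\in\mathbb Z^n$, let $\chi_j(x)=\prod_i\cos\frac\pi2(x_i/\ell-j_i)$ on the cube where all $|x_i/\ell-j_i|\le1$, and let $\chi_j=0$ elsewhere. Then $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2=\kappa_0:=n\pi^2\kappa/4$ almost everywhere, with Euclidean gradients. By Lemma \ref{lem:resolvent} and summation over $j$, some $\chi=\chi_j$ satisfies
\[
\frac1{\kappa_0}\int|\nabla\chi|^2u_+^2\,dm+\frac1\eta\int\chi^2hu_+\,dm\le2\int\chi^2u_+^2\,dm\ne0 .
\]
Put $v_1=\chi u_+$. We test the equation for $u$ with $\chi^2u_+$ and use $A\le I$ to get
\[
\int(|\nabla v_1|^2-\lambda_1v_1^2)\dvol\le(\sigma+2\kappa_0)\int v_1^2\,dm\le B\kappa\int v_1^2\,dm .
\]
Construct $v_2$ from $u_-$ in the same way.

\emph{Recentering.} The supports of $v_1$ and $v_2$ have Euclidean diameter at most $2\sqrt n\,\ell$. By Lemma \ref{lem:center}(2), they lie in a ball $B(o',R')$ with $o'\in\overline\Omega$, $\dist(o,o')\le1$, and
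\[
C':=\cosh R'=(1+B\ell^2)C_D=C_D+B/\sqrt{\lambda_1}.
\]
The function $\rho'=\cosh\dist(o',\cdot)$ satisfies $e^{-1}\le\rho'/\rho\le e$. So \eqref{eq:hyp} holds on $G=\Omega\cap B(o',R')$ in the chart centered at $o'$, with $e^2\kappa$ in place of $\kappa$ and with $q=B\kappa$. The corresponding measures satisfy $\int h|u|^{-1}d\nu_i\le2e^4\eta$. Thus \eqref{eq:jensen} gives $\eta\ge be^{-S}$, and so
\begin{equation}\label{eq:sigma}
\sigma\ge b\kappa e^{-S}.
\end{equation}
Now $\sqrt{\lambda_1}(C'-1)\le\delta+B$. It follows that $C'-1\le2(\delta+B)$ and $(1-1/C')\kappa\le\delta+B$. Therefore \eqref{eq:S} yields
\begin{equation}\label{eq:Sfinal}
\frac{S^2}{\pi^2}\le(\delta+B)^2-\frac{\Lambda(C'-1)}4\int(C'-\rho')\,d(\nu_1+\nu_2).
\end{equation}
In particular $S\le\pi\delta+B$, and \eqref{eq:sigma} finishes the proof. \qed

\section{The domains with small gap}\label{sec:domains}

The following theorem contains the upper bound in Theorem \ref{thm:sharp}, because $\delta\theta^{-2/3}=O(\lambda^{1/6})$ for fixed $D$.

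\begin{theorem}\label{thm:example}
Let $D_*=\min(1,D)$ and $\theta=\sqrt\lambda\,D_*^2$. There is $B=B(n)$ such that, whenever $\theta\ge B$, some convex domain in $\Ho^n$ with diameter $D$ and $\lambda_1=\lambda$ satisfies
\[
\lambda_2-\lambda_1\le\frac{1}{\sinh^2(D/2)}\exp\bigl(-\pi\delta+B\delta\,\theta^{-2/3}\bigr).
\]
\end{theorem}

\subsection{The domain}
Write $\Ho^n=\R\times\Ho^{n-1}$ with the metric $d\tau^2+\cosh^2\tau\,g_{\Ho^{n-1}}$, and fix $y_0\in\Ho^{n-1}$. For $0<\ve\le D_*/4$, define $L$ by $\cosh L\cosh\ve=\cosh(D/2)$, and let
\[
\Omega_\ve=\{(\tau,y):|\tau|<L,\ \dist(y,y_0)<\ve\}.
\]
In the Klein chart centered at $(0,y_0)$, this is the intersection of an ellipsoid and a round cylinder, so it is convex. It lies in the ball of radius $D/2$ about $(0,y_0)$, and its closure contains antipodal points of the boundary sphere. Its diameter is therefore $D$. Since $D/4\le L\le D/2$ and $\ve\le1/4$, we have, up to absolute constants,
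\begin{equation}\label{eq:sizes}
\tanh L\asymp D_*,\qquad\sinh(D/2)\asymp D_*\cosh L,\qquad\delta\asymp\theta\cosh L .
\end{equation}

Let $\mu\le B\ve^{-2}$ be the first Dirichlet eigenvalue of the ball $B(y_0,\ve)\subset\Ho^{n-1}$, with eigenfunction $\phi$. The first eigenfunction of $\Omega_\ve$ is $(\cosh\tau)^{-(n-1)/2}H(\tau)\phi(y)$, where $H$ is even and positive on $(-L,L)$, $H(\pm L)=0$, $\int H^2=1$, and
\[
-H''+VH=\lambda H,\qquad V=\mu\sech^2\tau+\tfrac{(n-1)^2}4\tanh^2\tau+\tfrac{n-1}2\sech^2\tau .
\]
The eigenvalue $\lambda$ depends continuously on $\ve$ and tends to infinity as $\ve\to0$. For $\ve=D_*/4$ the domain contains a ball of radius $D_*/4$, so $\theta\le B$. Hence every sufficiently large value of $\theta$ occurs. From now on we assume that $\theta$ is large.

\subsection{The first eigenvalue}
Clearly $\lambda\ge\mu\sech^2L$. On $[L-\ell,L]$, where $\ell=D_*\theta^{-2/3}$, we have $V\le(1+B\ell D_*)\mu\sech^2L+n^2$. Testing with a sine function on this interval gives
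\begin{equation}\label{eq:airy}
0\le\lambda-\mu\sech^2L\le B\lambda\ell D_*+\pi^2\ell^{-2}+n^2\le B\theta^{4/3}D_*^{-2}.
\end{equation}
Consequently $0\le\sqrt\lambda\cosh L-\sqrt\mu\le B\theta^{1/3}\cosh L$. In particular $\sqrt\mu\asymp\sqrt\lambda\cosh L$, and so $\sqrt\lambda(\cosh(D/2)-\cosh L)\le B\sqrt\mu\,\ve^2\le B$. It follows that
\begin{equation}\label{eq:mu}
\sqrt\mu-\sqrt\lambda\ge\delta-B\theta^{1/3}\cosh L\ge\delta(1-B\theta^{-2/3}).
\end{equation}
Also, by \eqref{eq:airy}, $\sup H^2\le\|H'\|_{L^2}\le(\lambda-\mu\sech^2L)^{1/2}\le B\theta^{2/3}/D_*$.

\subsection{Proof of Theorem \ref{thm:example}}
Define $\tau_*\in(0,L]$ by $\mu\sech^2\tau_*=\lambda$, and let $p=(\mu\sech^2\tau-\lambda)^{1/2}$ on $[0,\tau_*]$. By \eqref{eq:action} and \eqref{eq:mu},
\[
I:=\int_0^{\tau_*}p\,d\tau=\frac\pi2(\sqrt\mu-\sqrt\lambda)\ge1 .
\]
The function $Y(\tau)=\cosh\int_0^\tau p$ satisfies $Y''\le p^2Y$ because $p$ decreases, whereas $H''\ge p^2H$. As $H'(0)=Y'(0)=0$, the quotient $H/Y$ is nondecreasing on $[0,\tau_*]$.

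Let $a=(\sqrt\mu\tanh L)^{-1}$, so that $a\asymp D_*/\delta$. We have $p\le1/a$ and $I\geq1$, hence $a\le\tau_*$. On $[0,a]$ we get $H\le H(\tau_*)\cosh1/\cosh I$. Thus
\[
\int_{-a}^aH^2\le Ba\,\theta^{2/3}D_*^{-1}e^{-2I}\le B\theta^{-1/3}e^{-2I}\le\tfrac12e^{-2I}.
\]
Let $\psi(\tau)=\max(-1,\min(1,\tau/a))$. As in \cite{BCNSWW}, the product of $\psi$ and the first eigenfunction is odd in $\tau$, so it is a test function for $\lambda_2$. This gives
\[
\lambda_2-\lambda_1\le\frac{\int(\psi')^2H^2}{\int\psi^2H^2}\le a^{-2}e^{-2I}\le\frac{B\delta^2\cosh^2L}{\sinh^2(D/2)}\,e^{-\pi(\sqrt\mu-\sqrt\lambda)}.
\]
By \eqref{eq:sizes}, $\log(B\delta^2\cosh^2L)\le B\delta\theta^{-2/3}$. The theorem now follows from \eqref{eq:mu}. \qed

\section{The second term}\label{sec:second}

In this section $D$ is fixed, and the constants may depend on $n$ and $D$. To use the last term of \eqref{eq:Sfinal}, we show that a function of nearly minimal energy cannot concentrate too close to the boundary of the ball.

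\begin{lemma}\label{lem:layer}
Let $G\subset B(o,R)$ be convex, with $o\in\overline G$ and $D/2\le R\le D$. Suppose that $\lambda\le\lambda_1(G)$, and that a nonzero $v\in H^1_0(G)$ satisfies the second inequality in \eqref{eq:hyp} with $q=\lambda^{2/3}$. Let $\nu$ be the associated probability measure. If $\lambda\ge B$, then $\int(C-\rho)\,d\nu\ge b\lambda^{-1/3}$.
\end{lemma}

\begin{proof}
Put $f=\tilde v$, normalized in $L^2(dx)$. By density we may assume that $f\in C_c^\infty(G)$ and $Q(f)\le2\lambda^{2/3}$. Then $\int|\nabla f|^2dx\le B\lambda$. Split $A=A_0+c\,x\otimes x$, where $c=T^{-2}-1>0$ and $A_0=I-T^{-2}x\otimes x\ge0$. Let $Q_0$ be the form $Q$ with $A_0$ in place of $A$.

The dilations $f_s(x)=e^{ns/2}f(e^sx)$, $s\ge0$, are supported in $G$ and have norm one. A change of variables gives $Q_0(f_s)\le Q_0(f)+B\lambda s$ for $s\le1$. Let
\[
s_0=\lambda^{-1/3},\qquad\zeta(s)=\sqrt{2/s_0}\,\sin(\pi s/s_0),\qquad F=\Bigl(\int_0^{s_0}f_s^2\zeta^2\,ds\Bigr)^{1/2}.
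\]
By the Cauchy--Schwarz inequality, $A_0[\nabla F]\le\int A_0[\nabla f_s]\zeta^2ds$. Hence $Q_0(F)\le Q_0(f)+B\lambda^{2/3}$. Since $x\cdot\nabla f_s=\partial_sf_s-\frac n2f_s$, integration by parts in $s$ gives
\[
F\,x\cdot\nabla F=-\int_0^{s_0}f_s^2\zeta\zeta'\,ds-\frac n2F^2 .
\]
Another use of Cauchy--Schwarz yields $\int(x\cdot\nabla F)^2dx\le Bs_0^{-2}$. Now $Q(F)\ge0$ because $\lambda\le\lambda_1(G)$, and so
\[
0\le Q(F)\le Q(f)-c\int(x\cdot\nabla f)^2dx+B\lambda^{2/3}.
\]
Thus $\|x\cdot\nabla f\|_{L^2}\le B\lambda^{1/3}$, and $\|f-f_s\|_{L^2}\le s\|x\cdot\nabla f+\frac n2f\|_{L^2}\le Bs\lambda^{1/3}$.

The function $f_s$ vanishes on $\{|x|\ge e^{-s}T\}$. For $s=b\lambda^{-1/3}$, this set therefore has $\nu$-measure at most $1/2$. On its complement, $C-\rho\ge b\lambda^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Only the lower bound remains. Let $\lambda=\lambda_1$ be large and follow Section \ref{ssec:local}. If $\sigma\ge\kappa$, the gap is at least $b\sqrt\lambda$ and there is nothing to prove. Otherwise $v_1$ and $v_2$ satisfy the hypotheses of Lemma \ref{lem:layer} on $G=\Omega\cap B(o',R')$. Indeed, $o'\in\overline G$, $\lambda\le\lambda_1(G)$, and $B\kappa\le\lambda^{2/3}$. By \eqref{eq:Sfinal},
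\[
S^2/\pi^2\le(\delta+B)^2-b\lambda^{2/3}.
\]
Hence $S\le\pi\delta-b\lambda^{1/6}$ for large $\lambda$, and we conclude by \eqref{eq:sigma}.
\end{proof}

\section{Small diameter and small inradius}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:small}]
For $D\le1$ we have $\delta\asymp\theta=\sqrt{\lambda_1}D^2$. So (2) follows from Theorem \ref{thm:main}, and (3) follows from Theorem \ref{thm:example}.

For (1), use the chart from Lemma \ref{lem:center}(1), and let $E_1,E_2$ be the first two Euclidean Dirichlet eigenvalues of $\Omega$ in this chart. The Euclidean diameter is at most $D$, so $E_2-E_1\ge3\pi^2/D^2$ by \cite{AC}. Put $\Lambda_i=\lambda_i-(n-1)^2/4$. Since $C^{-2}I\le A\le I$ and $1\le\rho\le C$, Lemma \ref{lem:conj} and the min-max principle give $\Lambda_1\le E_1+\gamma$ and $\Lambda_2\ge C^{-4}(E_2+\gamma)$. Using $C^2\le\cosh D$, we get
\[
D^2(\lambda_2-\lambda_1)\ge\frac{3\pi^2}{\cosh^2D}-\lambda_1D^2\tanh^2D .
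\]
Because $\lambda_1\ge1/4$, the hypothesis forces $D\to0$, and the right side tends to $3\pi^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inradius}]
Let $B(o,r)\subset\Omega$. Some point of $\overline\Omega$ is at distance at least $D/2$ from $o$. By convexity, in the chart centered at $o$, the domain contains a round cylinder of height $\sqrt r$ and radius $(1-o(1))r$ whose base is centered at $o$. On this cylinder the metric is Euclidean up to a factor $1+O(r)$. Hence $\sqrt{\lambda_1}\le(J_n+o(1))/r$, and Theorem \ref{thm:main} gives the lower bound.

For the upper bound, the inradius $r$ of $\Omega_\ve$ is positive, continuous in $\ve$, and tends to zero with $\ve$. So it takes every small value. The distance $d$ from $(\tau,y)$ to the axis $\R\times\{y_0\}$ satisfies $\sinh d=\cosh\tau\sinh\dist(y,y_0)$. Therefore $\Omega_\ve$ contains a ball of radius $(1-o(1))\ve\cosh L$ centered at $(L-\sqrt\ve,y_0)$. It follows that
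\[
\sqrt{\lambda_1}\ge\frac{\sqrt\mu}{\cosh L}=\frac{J_n+o(1)}{\ve\cosh L}\ge\frac{J_n-o(1)}{r}.
\]
The gap estimate for $\Omega_\ve$ from Section \ref{sec:domains} completes the proof.
\end{proof}

\end{document}
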